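# A short proof of Olshanskii's criterion for maximal growth of relatively free groups and rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii characterized the finite groups and rings whose relatively free objects grow at the largest rate allowed by Birkhoff's bound. We give a self-contained proof, about a page long for groups, in which each implication rests on one extremal choice. For the lower bound we take a polynomial with smallest support. For the upper bound we take the first point in the support of a word. The same two arguments work for nonassociative rings and extend to all finite Mal'cev algebras.

## 1. Introduction

Let $A$ be a finite algebra, and let $F_n$ be the free algebra of rank $n$ in the variety generated by $A$. Logarithms are to base 2. The *potential* of $A$ is
$$\operatorname{pot}A=\limsup_{n\to\infty}\sqrt[n]{\log|F_n|}.$$
Two terms represent the same element of $F_n$ exactly when they define the same map $A^n\to A$. We therefore regard $F_n$ as the algebra of these maps, with pointwise operations. This gives Birkhoff's bound [3]:
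$$\log|F_n|\le |A|^n\log|A|,\qquad\text{so}\qquad \operatorname{pot}A\le|A|. \tag{1}$$
Olshanskii [8] determined when equality holds for groups and rings.

**Theorem 1.** *A finite group $G$ satisfies $\operatorname{pot}G=|G|$ if and only if*

$(*)$ *$G$ has a unique minimal nontrivial normal subgroup (its monolith), and this subgroup is nonabelian.*

*In that case there are $c_1,c_2>0$ with $c_1|G|^n<\log|F_n|<c_2|G|^n$ for all $n\ge1$.*

A ring, not necessarily associative, is *prime* if it is nonzero and the product of any two nonzero ideals is nonzero.

**Theorem 2.** *A finite ring $A$ satisfies $\operatorname{pot}A=|A|$ if and only if it is prime. In that case there are $c_1,c_2>0$ with $c_1|A|^n<\log|F_n|<c_2|A|^n$ for all $n\ge1$.*

### Previous work

To my knowledge, the only earlier proof is the one in [8]. Xue, Yang and Yao [9] have since shown that $\sqrt[n]{\log|F_n|}$ converges to an integer for every finite group. They quote Theorem 1 and do not reprove it.

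The proof in [8] studies subgroups of direct powers of $G$ and has three parts.

1. If $(*)$ holds, it shows that an epimorphism from a subdirect product onto $G$ factors through a coordinate. It deduces an extension of a theorem of P. Hall [6], and then counts orbits of $\operatorname{Aut}G$ on generating tuples (Lemmas 1 and 2).
2. If $G$ has no monolith, it computes the potential of a join of varieties (Lemma 3).
3. If the monolith is abelian, it bounds submodules of direct sums of isomorphic modules, and then subgroups of extensions of such modules. It applies these bounds to the blocks of a partition of the coordinates of a direct power (Lemmas 4 and 5, Proposition 1).

### What is new

The contribution of this note is a simpler proof of both theorems in full. Proposition A replaces part 1, and Proposition B replaces parts 2 and 3 together. The proof needs no subdirect products, automorphism groups, counts of generating tuples, joins of varieties or modules, and it relies on no cited theorem.

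The main new step is Proposition B. When $(*)$ fails, it exhibits an exponentially small proportion of the points of $G^n$ on which every word map is determined. It also contains the two refinements proved in [8, Propositions 1 and 2].

Section 4, which is not needed for Theorems 1 and 2, gives two by-products. One is the exact leading constant in Theorem 1. The other is the criterion for all finite Mal'cev algebras, including the $\Omega$-rings for which [8] anticipates an analogue.

The tools are classical. Shrinking supports by commutators is the idea behind the interpolation theorems of Fröhlich [5] and Maurer–Rhodes [7] for simple groups, and Proposition A adapts it. See [1] for related results on Mal'cev algebras with nonabelian monolith. The calculation in Proposition B is an instance of the term condition of commutator theory [4]. Lexicographically first points are used in [2] and [9], and [9] also trades constants for extra variables.

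## 2. Proof of Theorem 1

The trivial group has potential $0$ and fails $(*)$, so let $q=|G|>1$. The *support* of a map into $G$ is the set of points where its value is not $1$.

Condition $(*)$ fails if and only if two nontrivial normal subgroups, possibly equal, commute elementwise. Indeed, under $(*)$ both would contain the nonabelian monolith. If $(*)$ fails, take two distinct minimal normal subgroups, or take the abelian monolith twice.

**Proposition A.** *If $G$ satisfies $(*)$ and is generated by $k$ elements, then $\log|F_n|\ge q^{n-k}$ for all $n\ge 1$.*

*Proof.* Since $|F_n|\ge2$, we may assume $r=n-k\ge1$. A *polynomial* is a map $G^r\to G$ given by a word in $x_1,\dots,x_r$ and constants from $G$. Every polynomial arises from an element of $F_n$ by substituting the $k$ generators for the last $k$ variables. So it suffices to find $2^{q^r}$ polynomials.

Fix $a\in G^r$. Among the polynomials $f$ with $f(a)\ne1$, choose one with smallest support. We claim that its support is $\{a\}$.

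Suppose the support also contains $b\neq a$, say with $b_i\ne a_i$. Put $g=x_ib_i^{-1}$, so that $g(a)\ne1$ and $g(b)=1$. The normal closures of $f(a)$ and $g(a)$ do not commute, so there are $s,t\in G$ such that the polynomial
$$h=[\,sfs^{-1},\;tgt^{-1}\,] \tag{2}$$
has $h(a)\ne1$. But $h$ equals $1$ at $b$ and wherever $f$ equals $1$. This contradicts the choice of $f$.

Thus every single point is the support of a polynomial. Multiplying these polynomials shows that each of the $2^{q^r}$ subsets of $G^r$ is the support of a polynomial. ∎

**Proposition B.** *If normal subgroups $M,N$ of $G$ commute elementwise, then*
$$\log|F_n|\le\bigl(|G/M|^n+nq\,|G/N|^{n-1}\bigr)\log q .$$
*Hence $\operatorname{pot}G\le\max(|G/M|,|G/N|)$.*

*Proof.* Order the set $G$ linearly in any way. Let $S$ be the set of least elements of the cosets of $M$, and let $T$ be the corresponding set for $N$. Put
$$D=S^n\cup\{a\in G^n:\text{ at most one coordinate of }a\text{ lies outside }T\}.$$
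Then $|D|\le|S|^n+nq|T|^{n-1}$. So it suffices to show that the restriction homomorphism $F_n\to G^D$ has trivial kernel.

Let $1\neq w\in F_n$, and let $a$ be the lexicographically first point of its support. We claim that $a\in D$.

Otherwise there are $i\ne j$ with $a_i\notin S$ and $a_j\notin T$. Choose $u\in M$ and $v\in N$ with $ua_i<a_i$ and $va_j<a_j$. Evaluate the word $w$ with $ua_i,va_j$ in place of $a_i,a_j$, and move all the letters $a_l^{\pm1}$ to the right by the rule $yz=(yzy^{-1})y$. The result is a product of conjugates of $u^{\pm1}$ and $v^{\pm1}$, followed by $w(a)$. The conjugating elements do not depend on $u$ or $v$.

Let $U\in M$ be the product of these conjugates of $u^{\pm1}$, in order, and define $V\in N$ likewise for $v^{\pm1}$. Since $M$ and $N$ commute, the values of $w$ after replacing only $a_i$, only $a_j$, or both are
$$U\,w(a),\qquad V\,w(a),\qquad UV\,w(a). \tag{3}$$
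All three points precede $a$, so all three values are $1$. The last two give $U=1$, and then the first gives $w(a)=1$, a contradiction. ∎

If $(*)$ holds, Proposition A and (1) give
$$q^{-k}q^n\le\log|F_n|\le q^n\log q\qquad(n\ge1).$$
So $\operatorname{pot}G=q$, and we may take $c_1=q^{-k}/2$ and $c_2=2\log q$. If $(*)$ fails, Proposition B applies with $M,N\neq1$ and bounds $\operatorname{pot}G$ by a proper divisor of $q$. This proves Theorem 1. ∎

The last bound is the gap statement of [8, Proposition 2]. The case $M=N$ of Proposition B gives [8, Proposition 1].

## 3. Proof of Theorem 2

The zero ring has potential $0$ and is not prime, so let $q=|A|>1$. Supports are now taken with respect to $0$, and polynomials are built from variables and constants by the ring operations. Only the calculations (2) and (3) change.

**Suppose $A$ is prime,** and is generated by $k$ elements. For $u\ne0$, the set
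$$I(u)=\{\lambda(u):\lambda\text{ is a one-variable polynomial with }\lambda(0)=0\}$$
is an ideal containing $u$.

Fix $a\in A^r$, and take a polynomial $f$ with $f(a)\ne0$ and smallest support. Suppose the support contains a point $b$ with $b_i\ne a_i$, and put $g=x_i-b_i$. Since $I(f(a))\,I(g(a))\ne0$, there are one-variable polynomials $\lambda,\mu$ vanishing at $0$ such that
$$h=\lambda(f)\,\mu(g) \tag{2$'$}$$
has $h(a)\ne0$. But $h$ vanishes at $b$ and wherever $f$ does, a contradiction.

So every point is a support, and by taking sums, so is every subset of $A^r$. Substituting generators for $k$ of the variables gives $\log|F_n|\ge q^{n-k}$, as in Proposition A. Together with (1), this gives the required constants and $\operatorname{pot}A=q$.

**Suppose $A$ is not prime,** so that $IJ=0$ for some nonzero ideals $I,J$. Then there are nonzero ideals $M,N$ with $MN=NM=0$: take $(M,N)=(I,J)$ if $I\cap J=0$, and $M=N=I\cap J$ otherwise.

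Define $D$ as in Proposition B, using additive cosets. Let $a$ be the first point in the support of a nonzero $w\in F_n$. If $a\notin D$, there are $i\ne j$, $u\in M$ and $v\in N$ with $u+a_i<a_i$ and $v+a_j<a_j$.

Make these two substitutions in $w$ and expand by distributivity. A monomial involving both $u$ and $v$ vanishes, because a smallest subproduct involving both has one factor in $M$ and the other in $N$. Let $U$ and $V$ be the sums of the remaining terms that involve $u$ and $v$, respectively. The values of $w$ after replacing only $a_i$, only $a_j$, or both are
$$U+w(a),\qquad V+w(a),\qquad U+V+w(a). \tag{3$'$}$$
All three are $0$, which forces $w(a)=0$, a contradiction.

So the restriction $F_n\to A^D$ is injective, and $\operatorname{pot}A\le\max(|A/M|,|A/N|)<q$. ∎

If scalar multiplications are included among the operations, the same proof gives the version for algebras over a finite field [8, Remark 2].

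## 4. Two by-products

### 4.1. The exact constant

Run without constants, the argument of Proposition A gives the exact asymptotics. The lower bound below also follows from [8, Lemma 2].

**Theorem 3.** *If $G$ satisfies $(*)$, has order $q$ and has monolith $M$, then*
$$\log|F_n|=\frac{\log|M|}{|\operatorname{Aut}G|}\,q^n+O\bigl((q/2)^n\bigr).$$

*Proof.* Proper subgroups have order at most $q/2$, so only $O((q/2)^n)$ tuples in $G^n$ fail to generate $G$. The group $\operatorname{Aut}G$ acts freely on the generating tuples. These therefore form $\rho=q^n/|\operatorname{Aut}G|+O((q/2)^n)$ orbits. Word maps commute with automorphisms, so their supports are unions of orbits.

Fix a generating tuple $a$, and take $f\in F_n$ with $f(a)\ne1$ and smallest support. Suppose the support contains a point $b$ outside the orbit of $a$. Then some word $g$ has $g(b)=1\ne g(a)$. Otherwise $b_i\mapsto a_i$ would define an epimorphism from a subgroup of $G$ onto $G$, which must be an automorphism. Since $a$ generates $G$, the constants $s,t$ in (2) can be replaced by words taking those values at $a$. Then (2) contradicts the choice of $f$. So the support of $f$ is the orbit of $a$.

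The word maps supported within this orbit form a normal subgroup of $F_n$. Their values at $a$ form a nontrivial normal subgroup of $G$, which contains $M$. Multiplying over all orbits gives $|F_n|\ge|M|^\rho$.

Conversely, consider the word map that a word induces on $G/M$, together with its values on the nongenerating tuples of $G^n$. By (1) for $G/M$, there are $2^{O((q/2)^n)}$ possibilities for these data. Once they are fixed, at most $|M|$ possibilities remain on each of the $\rho$ orbits. ∎

### 4.2. Mal'cev algebras

A *Mal'cev algebra* is an algebra with a term $m$ satisfying $m(x,y,y)=x=m(y,y,x)$. Examples are loops, quasigroups, and groups with arbitrary additional operations, such as $\Omega$-rings.

Following [4], a congruence $\alpha$ *centralizes* a congruence $\beta$ if
$$p(u,\bar v)=p(u,\bar v')\ \Longrightarrow\ p(u',\bar v)=p(u',\bar v') \tag{4}$$
for all polynomials $p$, all $(u,u')\in\alpha$, and all tuples $\bar v,\bar v'$ congruent coordinatewise modulo $\beta$. A congruence is *abelian* if it centralizes itself.

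Centralizing passes to smaller congruences. It also holds whenever $\alpha\cap\beta$ is trivial, since the premise of (4) makes the two sides of the conclusion congruent modulo both. Hence a finite algebra with more than one element has a nonabelian *monolith* (least nontrivial congruence) exactly when no nontrivial congruence centralizes a nontrivial congruence.

**Theorem 4.** *Let $A$ be a finite Mal'cev algebra of order $q>1$, generated by $k$ elements. Then $\operatorname{pot}A=q$ if and only if $A$ has a nonabelian monolith. In that case $q^{n-k-1}\le\log|F_n|\le q^n\log q$ for all $n\ge2$.*

*Proof.* Suppose $\alpha$ centralizes $\beta$ and both are nontrivial. Define $D$ as in Proposition B, using the classes of $\alpha$ and $\beta$. Let $f\ne g$ in $F_n$, and let $a$ be the first point where they differ. Put $c=g(a)$. The polynomial $m(f,g,c)$ equals $c$ before $a$, and equals $f(a)\ne c$ at $a$.

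If $a\notin D$, there are $i\ne j$ and elements $s<a_i$, $t<a_j$ with $(s,a_i)\in\alpha$ and $(t,a_j)\in\beta$. Fix the other variables of $m(f,g,c)$ at the coordinates of $a$. This gives a binary polynomial $p$ with
$$p(s,t)=p(s,a_j)=p(a_i,t)=c\ne p(a_i,a_j),$$
contrary to (4). So restriction to $D$ is injective, and $\operatorname{pot}A\le\max(|A/\alpha|,|A/\beta|)<q$.

Now suppose $A$ has a nonabelian monolith. We first construct a substitute for the commutator.

*Claim. If $u\ne u'$ and $v\ne v'$, there are a binary polynomial $h$ and an element $e$ such that $h(u,y)=h(x,v)=e$ for all $x,y$, and $h(u',v')\ne e$.*

The pairs $(\lambda(u),\lambda(u'))$, with $\lambda$ a unary polynomial, form a reflexive subalgebra $\alpha$ of $A^2$. It is a congruence, because
$$m\bigl((x,x),(x,y),(y,y)\bigr)=(y,x),\qquad m\bigl((x,y),(y,y),(y,z)\bigr)=(x,z).$$
Define $\beta$ from $v,v'$ in the same way. Both are nontrivial, so (4) fails for them. Substituting the relevant unary polynomials into a failing instance gives a binary polynomial $p$ with $p(u,v)=p(u,v')$ and $p(u',v)\ne p(u',v')$. Put
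$$e=p(u',v),\qquad p_1(x,y)=m\bigl(p(x,y),p(x,v),e\bigr),\qquad h(x,y)=m\bigl(p_1(x,y),p_1(u,y),e\bigr).$$
Then $p_1(x,v)=p_1(u,v')=e$ and $p_1(u',v')=p(u',v')$. So $h(u,y)=h(x,v)=e$ and $h(u',v')=p(u',v')\ne e$. This proves the claim.

Since $|F_n|\ge2$ for $n\ge2$, we may assume $r=n-k\ge1$. Fix $a\in A^r$. Choose a polynomial $f$ and an element $d\ne f(a)$ so that the set $\{x:f(x)\ne d\}$ is as small as possible. Suppose it contains $b$ with $b_i\ne a_i$. Apply the claim to $(u,u')=(d,f(a))$ and $(v,v')=(b_i,a_i)$. The polynomial $h(f,x_i)$ and the element $e$ give a smaller set that still contains $a$, a contradiction. So the set is $\{a\}$.

At least $q^{r-1}$ points $a$ yield the same $d$. The operation $x\circ y=m(x,d,y)$ has $d$ as a two-sided identity. Taking $\circ$-products shows that each subset of these points is the set where some polynomial differs from $d$. So there are at least $2^{q^{r-1}}$ polynomials in $r$ variables, and $\log|F_n|\ge q^{n-k-1}$. Bound (1) completes the proof. ∎
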